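\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pre}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}

\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Representation Growth and Double Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Lubotzky proved that the representation zeta function of a
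compact open subgroup of an isotropic simple group over a
non-archimedean local field has abscissa of convergence at least $1/15$.
We give a short proof, which counts double cosets of congruence
subgroups and applies the Cauchy--Schwarz inequality. The count is the
same for all groups and all characteristics. It improves the constant to
$1/9$, both here and for infinite finitely generated linear groups. We
also derive their exact values of the abscissa, for complex groups and
for anisotropic $p$-adic groups, from the inequality of the arithmetic
and geometric means.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a group, and write $R_N(\Gamma)$ for the number of its
irreducible complex representations of dimension at most $N$. The
exponent
\[
\rho(\Gamma)=\limsup_{N\to\infty}\frac{\log R_N(\Gamma)}{\log N}
\]
is the abscissa of convergence of the zeta function
$\Z_\Gamma(s)=\sum_W(\dim W)^{-s}$, where $W$ runs over the irreducible
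representations. Its systematic study began with Larsen and Lubotzky
\cite{LL}. For arithmetic groups with the congruence subgroup property
they expressed $\Z_\Gamma$ as an Euler product, and at the finite places
they discovered a dichotomy. The local abscissa tends to $0$ with the
dimension for anisotropic $p$-adic groups, but it is at least $1/15$ for
all isotropic groups \cite[Theorem 8.1]{LL}. Our main purpose is to give
a simple proof of this lower bound. We obtain slightly more:

\pre{Theorem \ref{isotropic}}{Let $K$ be a non-archimedean local field
of any characteristic, $\G$ an isotropic almost simple $K$-group, and
$U$ a compact open subgroup of $\G(K)$. Then $\rho(U)>1/9$.}

The only earlier proof known to us is the original one. It constructs
many non-conjugate block matrices in congruence quotients of each of six
families of classical groups, and then passes from conjugacy classes to
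representations. The exceptional groups and the groups of small rank
need a second argument, with maximal tori.

The proof below uses neither conjugacy classes nor matrix models. We
place a congruence subgroup $U_m$ inside a distant conjugate $V$ of $U$
and induce the characters of the abelian group $U_m/U_{2m}$ to $V$. By
Cauchy--Schwarz, many different representations occur if $V$ contains
few double cosets of $U_{2m}$. This is the case because many disjoint
translates of $V$ fit into a ball of $\G(K)$, and the double cosets in a
ball are counted by the Cartan decomposition. The result is one formula
for all groups:

\pre{Theorem \ref{cocharacter}}{Let $\G$ be a semisimple $K$-group and
$\lambda$ a non-trivial cocharacter defined over $K$. Let $a$ be the
largest weight of $\lambda$ on $\Lie\G$, and $b$ the sum of its positive
weights, with multiplicity. Then $\rho(U)\ge b/(a\dim\G)$ for every
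compact open subgroup $U$ of $\G(K)$.}

The classification of simple groups is used only to evaluate this
fraction. That growth in the Bruhat--Tits building should account for
the lower bound was suggested in \cite[\S11]{LL}, and our proof can be
read as a way of carrying out that suggestion. The volume computation in
Lemma~\ref{ball} is of a kind familiar from the Hecke algebras of
congruence subgroups (cf.\ \cite{Be}).

As in \cite[Theorem 9.1]{LL}, there is a consequence for discrete groups.

\pre{Theorem \ref{linear}}{If a finitely generated group $\Gamma$ has an
infinite image in $\GL_n(F)$ for some field $F$, then
$\rho(\Gamma)>1/9$.}

We also give short proofs of the two exact formulas
\cite[Theorems 5.1 and 7.1]{LL}, the second of which is the other half
of the dichotomy.

\pre{Theorem \ref{infinity}}{If $\G$ is an almost simple complex group
of rank $r$ with $\kappa$ positive roots, then
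$\rho(\G(\mathbb C))=r/\kappa$.}

\pre{Theorem \ref{anisotropic}}{If $D$ is a central division algebra of
degree $n\ge2$ over a non-archimedean local field of characteristic $0$,
then $\rho(\SL_1(D))=2/n$.}

In \cite{LL} both are proved by summing over chains of root subsystems.
H\"as\"a and Stasinski \cite{HS} found another proof of the first, and
Matuzas \cite{Ma} has computed the residue at $r/\kappa$. These arguments
decompose the domain of summation and compare the root system with its
subsystems. We avoid both steps by partitioning the roots into bases and
taking a geometric mean. The inequality of the means was applied to the
Weyl dimension formula in a different way by Guralnick, Larsen and Manack
\cite{GLM}.

The sections follow the order of the Euler factors. The factor at
infinity is treated in \S2, the anisotropic factors in \S3, and the
isotropic ones in \S4, which can be read independently. Discrete groups
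are considered in \S5, and \S6 contains some remarks. No result of
\cite{LL} is used.

\bigskip
\noindent\textbf{Notations and Conventions}
\medskip

Representations of profinite groups are continuous, and those of
$\G(\mathbb C)$ are rational. Semisimple groups are connected. We write
$K$ for a non-archimedean local field, $\OO$ for its ring of integers,
$\pi$ for a uniformizer and $q=|\OO/\pi\OO|$, and we normalize
$|\pi|=q^{-1}$. The notation $X\ll Y$ means $X\le CY$ for a constant $C$
depending only on the data that have been fixed.

If $\Delta$ has finite index $e$ in $\Gamma$ (and is open, in the
profinite case), Frobenius reciprocity gives
$R_N(\Gamma)\le eR_N(\Delta)$ and $R_N(\Delta)\le eR_{eN}(\Gamma)$; see
\cite[Lemma 2.2]{LM}. Thus $\rho$ is a commensurability invariant. In
particular it is the same for all compact open subgroups of $\G(K)$.

\section{The factor at infinity}

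\begin{theorem}\label{infinity}
If $\G$ is an almost simple complex group of rank $r$ with $\kappa$
positive roots and Coxeter number $h$, then
$\rho(\G(\mathbb C))=r/\kappa=2/h$.
\end{theorem}

\begin{proof}
Let $\Psi$ be the system of coroots. A Coxeter element $c$ has $r$ orbits
on $\Psi$, each of size $h$, and these orbits have a set of
representatives $B$ which is a basis of the lattice spanned by $\Psi$
\cite[VI, \S1.11, Proposition 33]{Bo}. So $2\kappa=rh$, and $\Psi$ is the
disjoint union of the $h$ bases $B_j=c^jB$.

Attach to an irreducible representation $W$ the sum $\mu$ of its highest
weight and all the fundamental weights. The numbers
$\langle\mu,\beta\rangle$, $\beta\in\Psi$, are non-zero integers. By
Weyl's formula there is a constant $A$ with
$(A\dim W)^2=\prod_{\beta\in\Psi}|\langle\mu,\beta\rangle|$. The
inequality of the arithmetic and geometric means gives
\[
(A\dim W)^{-s}
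=\prod_{j=1}^h\prod_{\beta\in B_j}|\langle\mu,\beta\rangle|^{-s/2}
\le\frac1h\sum_{j=1}^h\prod_{\beta\in B_j}|\langle\mu,\beta\rangle|^{-sh/2}.
\]
For each $j$, the $r$ integers $\langle\mu,\beta\rangle$, $\beta\in B_j$,
determine $W$. Hence for $s>2/h$,
\[
\Z_{\G(\mathbb C)}(s)\le A^s\bigl(2\zeta(sh/2)\bigr)^r<\infty .
\]
Conversely, there are $\gg N^r$ highest weights with all coordinates at
most $N$, and the corresponding dimensions are $\ll N^\kappa$.
\end{proof}

\section{The finite places: anisotropic groups}

\begin{theorem}\label{anisotropic}
If $K$ has characteristic $0$ and $D$ is a central division algebra of
degree $n\ge2$ over $K$, then $\rho(\SL_1(D))=2/n$.
\end{theorem}

As in \cite{LL}, we use the orbit method \cite{Ho,Ja,Go}, in the form
stated in \cite[\S2.1]{AKOV}. Let $\g$ be the space of elements of
reduced trace $0$ in $D$. Let $L_0$ be its intersection with the maximal
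order, and let $L=\pi^mL_0$ with $m$ sufficiently large. Then $U=\exp L$
is open in $\SL_1(D)$, and its irreducible representations correspond
bijectively to the $U$-orbits of characters $\omega$ of $(L,+)$. The
orbit of $\omega$ has $[L:\Rad\omega]$ elements, where
$\Rad\omega=\{y\in L\mid\omega([y,L])=1\}$, and the dimension of the
representation is the square root of this number.

\begin{proof}
Fix a non-trivial character $\psi$ of $K$, and put
$\omega_x(y)=\psi(\Trd(xy))$. The map $x\mapsto\omega_x$ identifies the
characters of $L$, equivariantly, with $\g/L^\perp$ for an $\OO$-lattice
$L^\perp$. We have $\Rad\omega_x=\{y\in L\mid[x,y]\in L^\perp\}$. Since
$L$ and $L^\perp$ are commensurable, the size of the orbit of $\omega_x$
is within constant factors of
\[
J(x)=[\ad(x)L+L:L].
\]
By the theory of elementary divisors, $J(x)$ is the largest absolute
value of a minor of $\ad(x)$ in a basis of $L$, the empty minor being $1$.

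Let $x_1,\dots,x_n$ be the roots of the reduced characteristic polynomial
of $x$. The operator $\ad(x)$ is semisimple. Its eigenvalues are the
$x_i-x_j$, $i\ne j$, together with $n-1$ zeros. Therefore
\begin{equation}\label{J}
\prod_{i\ne j}\max(1,|x_i-x_j|)\ \le\ J(x)\ \le\
\max(1,\|\ad(x)\|)^{n^2-n},
\end{equation}
where the norm is the largest absolute value of a matrix entry. Indeed,
by Gauss's lemma the left side is the largest absolute value of a
coefficient of the characteristic polynomial of $\ad(x)$, and these
coefficients are signed sums of minors. The right inequality holds
because $\ad(x)$ has rank at most $n^2-n$.

By \eqref{J}, the $q^{k(n^2-1)}$ elements of $\pi^{-k}L^\perp/L^\perp$
fall into orbits of size $\ll q^{k(n^2-n)}$. This gives $\gg q^{k(n-1)}$
representations of dimension $\ll q^{k(n^2-n)/2}$, so $\rho(U)\ge2/n$.

Now let $s>2/n$. The field $K$ has finitely many extensions of degree
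$n$, and $K^\times U$ has finite index in $D^\times$. By the
Skolem--Noether theorem, $D$ has finitely many maximal subfields $F$ up
to $U$-conjugacy. Every orbit therefore contains some $\omega_x$ with $x$
in one of finitely many spaces $\ft=F\cap\g$. Write the sum over
$\ft/(\ft\cap L^\perp)$ as an integral. By \eqref{J}, the contribution of
$\ft$ to $\Z_U(s)$ is at most a constant times
\[
\int_\ft\prod_{i\ne j}\max(1,|x_i-x_j|)^{-s/2}\,dx
\le\frac1n\sum_{i=1}^n\int_\ft\prod_{j:\,j\ne i}
\max(1,|x_i-x_j|)^{-sn/2}\,dx .
\]
Here the $x_i$ are the images of $x$ under the $n$ embeddings of $F$ in a
Galois closure $E$, and we have again used the inequality of the means.

Fix $i$. The $n-1$ linear maps $x_i-x_j\colon\ft\to E$ form an $E$-basis
of $\mathrm{Hom}_K(\ft,E)$. Expand their values in a $K$-basis of $E$. As
the determinant is multilinear, we can choose one component $y_j$ of each
$x_i-x_j$ so that the $y_j$ are linear coordinates on $\ft$. Since
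$|y_j|\ll|x_i-x_j|$, the $i$th integral is
\[
\ll\Bigl(\int_K\max(1,|y|)^{-sn/2}\,dy\Bigr)^{n-1}<\infty .\qedhere
\]
\end{proof}

\section{The finite places: isotropic groups}

In this section $K$ has arbitrary characteristic.

\begin{theorem}\label{isotropic}
If $\G$ is an isotropic almost simple $K$-group and $U$ is a compact open
subgroup of $\G(K)$, then $\rho(U)>1/9$.
\end{theorem}

We deduce this from the following estimate.

\begin{theorem}\label{cocharacter}
Let $\G$ be a semisimple $K$-group of dimension $d$ and $\lambda$ a
non-trivial cocharacter defined over $K$. Let $a$ be the largest weight
of $\lambda$ on $\Lie\G$, and $b$ the sum of its positive weights, with
multiplicity. Then every compact open subgroup $U$ of $\G(K)$ satisfies
\[
\rho(U)\ge\frac{b}{ad}.
\]
\end{theorem}

The first lemma turns a count of double cosets into a count of
representations.

\begin{lemma}\label{CS}
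Let $H'\trianglelefteq H$ be open subgroups of a profinite group $V$,
with $H/H'$ abelian. Then
\[
R_{[V:H]}(V)\ge\frac{[H:H']^2}{|H'\backslash V/H'|}.
\]
\end{lemma}

\begin{proof}
The permutation representation $\mathbb C[V/H']$ is the direct sum of the
$\Ind_H^V\chi$, where $\chi$ runs over the $[H:H']$ characters of $H/H'$.
So its irreducible constituents have dimension at most $[V:H]$, and their
multiplicities $m_W$ satisfy $\sum m_W\ge[H:H']$. Also
$\sum m_W^2=|H'\backslash V/H'|$, both sides being the dimension of the
endomorphism algebra. By Cauchy--Schwarz there are at least
$(\sum m_W)^2/\sum m_W^2$ distinct constituents.
\end{proof}

Let $\bS$ be a maximal $K$-split torus containing the image of $\lambda$,
and let $\ell=\dim\bS$. Let $\chi_1,\dots,\chi_d$ be the weights of $\bS$
on $\Lie\G$, with multiplicity. The non-trivial ones are restrictions of
roots. Hence the list is symmetric under inversion, and it spans
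$X^*(\bS)\otimes\mathbb R$. For $t\in\bS(K)$ put
\[
\nu(t)=\prod_{i=1}^d\max(1,|\chi_i(t)|)=\nu(t^{-1}).
\]
We use congruence subgroups defined by coordinates in which $\bS$ acts
diagonally.

\begin{lemma}\label{filtration}
There are compact open subgroups $U_0\supset U_1\supset\cdots$ of
$\G(K)$, normal in $U_0$, such that for all $m\ge0$ and $t\in\bS(K)$:
\begin{itemize}
\item[(i)] $[U_0:U_m]=q^{md}$, and $U_m/U_{2m}$ is abelian;
\item[(ii)] for each $g\in\G(K)$ there is $c\ge0$, independent of $m$,
with $gU_{m+c}g^{-1}\subset U_m$;
\item[(iii)] $[U_m:U_m\cap tU_mt^{-1}]=\nu(t)$;
\item[(iv)] $tU_mt^{-1}\subset U_0$ if $|\chi_i(t)|\le q^m$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Under conjugation, the ring $K[\G]$ and the ideal of the identity are
direct sums of eigenspaces of $\bS$. So $K[\G]$ is generated by finitely
many eigenfunctions $f$, and there are local parameters
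$x=(x_1,\dots,x_d)$ at the identity, regular on $\G$, such that
$x_i(tgt^{-1})=\chi_i(t)x_i(g)$. We abbreviate this to
$x(tgt^{-1})=t\cdot x(g)$.

The map $x$ is an analytic chart of $\G(K)$ near $1$. After multiplying
it by a large power of $\pi^{-1}$, we may assume that it maps an open
subgroup $U_0$ bijectively onto $\OO^d$, that the group law of $U_0$ is a
power series with coefficients in $\OO$, and that each generator $f$
equals its Taylor series on $U_0$. Put
\[
U_m=\{g\in U_0\mid x(g)\in\pi^m\OO^d\}.
\]
This is the usual filtration of a standard group
\cite[Part II, Ch.~IV, \S\S8--9]{Se}. The $U_m$ are subgroups,
$[U_m,U_{m'}]\subset U_{m+m'}$, and the cosets of $U_m$ correspond to
those of $\pi^m\OO^d$. This gives normality and (i), and shows that $x$
carries Haar measure to Haar measure. Part (ii) holds because conjugation
by $g$ is analytic, hence Lipschitz near $1$.

We claim that, for $g\in U_0$,
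\begin{equation}\label{chart}
tgt^{-1}\in U_0\iff t\cdot x(g)\in\OO^d .
\end{equation}
One direction is clear. For the other, let $g'\in U_0$ be the point with
coordinates $t\cdot x(g)$. If a generator $f$ has weight $\chi$, then by
uniqueness of Taylor expansions only monomials of weight $\chi$ occur in
its series. Hence $f(g')=\chi(t)f(g)=f(tgt^{-1})$ for every generator,
and $g'=tgt^{-1}$.

Part (iv) follows at once from \eqref{chart}. So does the equality
$x(U_m\cap tU_mt^{-1})=\pi^m(\OO^d\cap t\cdot\OO^d)$, which gives (iii).
\end{proof}

For $g\in\G(K)$ let $\|g\|$ be the operator norm of $\Ad(g)$ with respect
to the supremum norm in a basis of weight vectors. It is
submultiplicative and bounded on compact sets, and
$\|t\|=\max_i|\chi_i(t)|$ for $t\in\bS(K)$.

\begin{lemma}\label{ball}
Uniformly in $k\ge1$ and $m\ge0$, the ball
$B_k=\{g\in\G(K)\mid\|g\|\le q^k\}$ meets $\ll k^\ell q^{md}$ double
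cosets of $U_m$.
\end{lemma}

\begin{proof}
The group $\G(K)$ is unimodular, and we give $U_0$ volume $1$. Let
$t\in\bS(K)$. By (i) and (iii), $U_mtU_m$ has volume $q^{-md}\nu(t)$, and
$U_0tU_0$ has volume $\nu(t)$. Since $U_m$ is normal in $U_0$, every
double coset of $U_m$ in $U_0tU_0$ has the form $uU_mtU_mu'$ with
$u,u'\in U_0$, so they all have the same volume. Thus
\begin{equation}\label{cell}
|U_m\backslash U_0tU_0/U_m|=q^{md}\qquad\text{for every }t\in\bS(K).
\end{equation}

The Cartan decomposition \cite[3.3.3]{T2} says that $\G(K)=C\,Z\,C$,
where $C$ is a suitable compact subgroup and $Z$ is the group of
$K$-points of the centralizer of $\bS$. As $Z/\bS(K)$ is compact, there
is a compact set $\Omega$ with
\[
\G(K)=\bigcup_{\mu\in X_*(\bS)}\Omega\,\mu(\pi)\,\Omega .
\]
If $\Omega\mu(\pi)\Omega$ meets $B_k$, then $\|\mu(\pi)\|\ll q^k$, so
$|\langle\chi_i,\mu\rangle|\ll k$ for all $i$. There are $\ll k^\ell$
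such $\mu$.

It remains to see that each $\Omega t\Omega$ meets $\ll q^{md}$ double
cosets. Cover $\Omega$ by finitely many cosets $\omega U_0$, and also by
finitely many cosets $U_0\omega'$. By (ii) there is a constant $c$ such
that $\omega U_{m+c}\,g\,U_{m+c}\omega'\subset U_m\,\omega g\omega'\,U_m$
for all these $\omega,\omega'$ and all $g$ and $m$. By \eqref{cell}, each
set $\omega U_0tU_0\omega'$ therefore meets at most $q^{(m+c)d}$ double
cosets of $U_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cocharacter}]
For $k\ge1$ put
\[
t=\lambda(\pi)^k,\qquad m=ka,\qquad V=t^{-1}U_0t .
\]
Then $\|t\|=\|t^{-1}\|=q^m$ and $\nu(t)=q^{kb}$. By (iv), $V$ contains
$U_m$. As $V$ has volume $1$, the index is $q^{md}$.

Let $M=|U_{2m}\backslash V/U_{2m}|$. By (iii), there are $q^{kb}$
distinct cosets $uV$ with $u\in U_0$. They are disjoint, and each
consists of exactly $M$ double cosets of $U_{2m}$, because $u$ normalizes
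$U_{2m}$. Their elements have norm $\ll q^{2m}$. So Lemma~\ref{ball}
gives
\[
q^{kb}M\ll k^\ell q^{2md}.
\]
Now apply Lemma~\ref{CS} to $U_{2m}\trianglelefteq U_m\le V$. Since
$V\cong U_0$,
\[
R_{q^{kad}}(U_0)=R_{q^{md}}(V)\ge\frac{q^{2md}}{M}\gg\frac{q^{kb}}{k^\ell}.
\]
Letting $k\to\infty$ gives $\rho(U)=\rho(U_0)\ge b/(ad)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isotropic}]
We must find $\lambda$ with $b/(ad)>1/9$. The available values of this
fraction are unchanged by a central isogeny. They are also unchanged by
restriction of scalars, which multiplies $b$ and $d$ by the degree of the
extension. So we may assume that $\G$ is absolutely almost simple.

Write the sum of the positive roots as $\sum c_i\alpha_i$ and the highest
root as $\sum n_i\alpha_i$, with the simple roots numbered as in
\cite{Bo}. In the Tits index of $\G$ \cite[\S2]{T1}, a node $i$ is
\emph{distinguished} if $\alpha_i$ is non-trivial on $\bS$. Such a node
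exists because $\G$ is isotropic. The distinguished simple roots restrict
to a basis of $X^*(\bS)\otimes\mathbb Q$, two of them having the same
restriction exactly when they lie in the same Galois orbit.

Given a distinguished node $i$, we can thus choose $\lambda\in X_*(\bS)$
which takes one positive value on the orbit of $\alpha_i$ and vanishes on
the other simple roots. Diagram automorphisms preserve the coefficients
$c_j$ and $n_j$, so
\[
b/a=c_i/n_i .
\]

The second column below records a distinguished node that every isotropic
group of the given type possesses. It is read from the list of indices
over local fields \cite[Table II]{T1}, which is the same in all
characteristics (\cite[\S4]{T2}, \cite{BT}). In the first row, for
instance, the group is isogenous to $\SL_j(D)$ with $j\ge2$, and
$i=\lfloor j/2\rfloor\deg D$. The third column comes from the plates of
\cite{Bo}: the quotient $c_i/n_i$ is $i(n-i)$ in type $A_{n-1}$, at least
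$i(2r-i)/2$ in types $B_r$ and $C_r$, and at least $i(2r-i-1)/2$ in type
$D_r$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
\text{type}&\text{node}&c_i/n_i\ge&d&b/(ad)\ge\\ \hline
{}^1\!A_{n-1},\ n\ge2&\frac n3\le i\le\frac n2&2n^2/9&n^2-1&2/9\\
{}^2\!A_{n-1},\ n\ge3&\frac n2-1\le i\le\frac n2&(n^2-4)/4&n^2-1&5/32\\
B_r,\,C_r,\ r\ge2&i\ge r-1&(r^2-1)/2&r(2r+1)&3/20\\
D_r,\ r\ge5&i\ge r-3&(r-3)(r+2)/2&r(2r-1)&7/45\\ \hline
D_4&\text{any}&5&28&5/28\\
G_2&\text{any}&3&14&3/14\\
F_4&\text{any}&8&52&2/13\\
E_6&\text{any}&11&78&11/78\\
E_7&\text{any}&17&133&17/133\\
E_8&\text{any}&29&248&29/248
\end{array}
\]
In the last six rows the bound holds for every node, so no information
about the index is needed. Every entry in the last column exceeds $1/9$.
\end{proof}

\section{Application to linear groups}

\begin{theorem}\label{linear}
If a finitely generated group $\Gamma$ has an infinite image in
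$\GL_n(F)$ for some field $F$, then $\rho(\Gamma)>1/9$.
\end{theorem}

Like \cite{LL}, we use a theorem of Pink \cite[Theorem 0.2]{Pi}. Let
$\Delta$ be a compact Zariski-dense subgroup of $\G(K)$, where $\G$ is
absolutely simple and adjoint. Then there are a local subfield
$E\subset K$, a simply connected absolutely almost simple $E$-group
$\bH$, and an isogeny $\bH_K\to\G$ which maps a compact open subgroup of
$\bH(E)$ onto the closure of $[\Delta,\Delta]$.

The specialization to a global field in \cite{LL} can be omitted. We
embed $\Gamma$ directly in a compact group that is not prosolvable, and
this forces $\bH$ to be isotropic.

\begin{proof}
Passing to quotients and to subgroups of finite index does not increase
$\rho$. So we may assume that $\Gamma$ is infinite and linear, that $F$
is algebraically closed, and that $\rho(\Gamma)<\infty$. Then every
subgroup of finite index has finite abelianization, and so $\Gamma$ is
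not virtually solvable. Passing to a subgroup of finite index and a
quotient, we may assume that $\Gamma$ is Zariski-dense in a simple
adjoint group $\G\subset\GL_n$ defined over the prime field.

By Zassenhaus's theorem \cite[Chapter 3]{We}, the solvable subgroups of
$\GL_n$ over all fields have derived length at most some $z=z(n)$. Choose
$\gamma\ne1$ in the $z$th derived subgroup of $\Gamma$. Let $A\subset F$
be a finitely generated ring such that $\Gamma\subset\GL_n(A)$ and some
entry of $\gamma-1$ is a unit of $A$.

By Noether normalization, after inverting an integer $N$ in
characteristic $0$, the ring $A$ is finite over a polynomial ring over
$\mathbb Z[1/N]$ or $\mathbb F_p$. This polynomial ring embeds in
$\mathbb Z_p$ (for $p\nmid N$) or in $\mathbb F_p[[T]]$, since these have
infinite transcendence degree. Extending the embedding, we get
$A\subset\OO$ for some local field $K$.

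The closure $\Delta$ of $\Gamma$ in $\GL_n(\OO)$ is a compact
Zariski-dense subgroup of $\G(K)$, and $\rho(\Gamma)\ge\rho(\Delta)$.
Since $\gamma\not\equiv1\pmod\pi$, the image of $\Delta$ in
$\GL_n(\OO/\pi\OO)$ is not solvable. The closure $\Delta'$ of
$[\Delta,\Delta]$ is therefore not prosolvable. It has finite index in
$\Delta$, because $\Gamma$ has finite abelianization.

By Pink's theorem, $\Delta'$ is a quotient, with finite kernel, of a
compact open subgroup $U$ of $\bH(E)$. If $\bH$ were anisotropic,
$\bH(E)$ would be $\SL_1$ of a division algebra \cite{BT}. That group is
an extension of a cyclic group by a pro-$p$ group, hence prosolvable. So
$\bH$ is isotropic. Finally, $U$ and $\Delta$ have isomorphic open
subgroups, and Theorem~\ref{isotropic} gives
$\rho(\Gamma)\ge\rho(\Delta)=\rho(U)>1/9$.
\end{proof}

\section{Remarks and open questions}

We have not optimized the constant. The table shows that the lower limit
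of $\rho(U)$, as the absolute rank of an isotropic absolutely almost
simple group tends to infinity, is at least $2/9$. For the split group
$\SL_n$, the middle node gives
\[
\rho(\SL_n(\OO))\ge\frac{\lfloor n^2/4\rfloor}{n^2-1}\ge\frac14
\qquad(n\ge2),
\]
whereas the estimate in \cite[\S8]{LL} tends to $2/11$. In characteristic
$0$ these abscissae are bounded above independently of $n$, by the work
of Aizenbud and Avni \cite{AA}. We do not know whether they converge as
$n\to\infty$.

The proof of Theorem~\ref{anisotropic}, like the original one, requires
characteristic $0$. For division algebras of prime degree in odd
characteristic the same value was obtained by Shechter \cite{Sh}. It
would be interesting to prove the upper bound, too, by an argument that
does not depend on the characteristic.

\end{document}
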